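# A short proof that the Deligne category categorifies Fock space tensored with its dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entova-Aizenbud proved that the abelian envelope $\mathcal V_t$ of $\underline{\mathrm{Rep}}(GL_t)$ categorifies the tensor product of Fock space with its shifted dual, and that for $t\in\mathbb Z$ it is the unique such tensor product categorification. We give a short proof of both statements. The action comes from one computation with traceless tensors, valid for every $t$. Uniqueness comes from an observation about rectangular partitions and the Yoneda embedding.

## 1. The theorem

All categories and functors are $\mathbb C$-linear.

### Combinatorics

The content of a box is its column index minus its row index. Let $m_\nu(a)$ be the number of boxes of content $a$ in a partition $\nu$. The function $m_\nu$ determines $\nu$.

For a bipartition $\lambda=(\lambda^\bullet,\lambda^\circ)$, write $\lambda\pm\bullet_a$ and $\lambda\pm\circ_a$ for the result of adding or removing a box of content $a$ in the indicated component. A term whose label does not exist is zero. Fix $t\in\mathbb C$ and put
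$$\bar a=-a-t .$$

The Fock space $\mathfrak F$ is the $\mathfrak{sl}_{\mathbb Z}$-module with basis $v_\nu$ in which $f_a$ adds, and $e_a$ removes, a box of content $a$. In $\mathfrak F^\vee$, the operator $f_a$ removes, and $e_a$ adds, a box of content $-a$. For $t\in\mathbb Z$, the module $\mathfrak F_t^\vee$ is defined likewise with $\bar a$ in place of $-a$.

For $t\in\mathbb Z$, put $w_\lambda(a)=m_{\lambda^\bullet}(a)-m_{\lambda^\circ}(\bar a)$ and define
$$\mu\le\lambda\iff w_\mu=w_\lambda\ \text{ and }\ m_{\mu^\bullet}\le m_{\lambda^\bullet}. \tag{1}$$
This is the order used in [E]. The first condition says that the two basis vectors of $\mathfrak F\otimes\mathfrak F_t^\vee$ have equal weight. The second says that the weight of $v_{\mu^\bullet}$ dominates that of $v_{\lambda^\bullet}$. Note that $\mu<\lambda$ implies $|\mu^\bullet|<|\lambda^\bullet|$ and $|\mu|<|\lambda|$.

### Categorical actions

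A *type A action* on an abelian category consists of biadjoint endofunctors $E,F$, a fixed adjunction $\eta:1\to FE$, $\varepsilon:EF\to1$, and transformations $x\in\operatorname{End}F$, $\tau\in\operatorname{End}F^2$. They must satisfy the degenerate affine Hecke relations: $\tau^2=1$, the braid relation, and
$$\tau\circ xF-Fx\circ\tau=1. \tag{2}$$

Let $y\in\operatorname{End}E$ be the mate of $x$, determined by $xE\circ\eta=Fy\circ\eta$. Let $F_a$ and $E_a$ be the generalized $a$-eigenspaces of $x$ and $y$. They are exact functors. Put
$$\sigma=\varepsilon FE\circ E\tau E\circ EF\eta:\ EF\to FE .$$

A functor $G$ is *strongly equivariant* if it comes with an isomorphism $FG\cong GF$ that intertwines $x$ and $\tau$ and whose mate $EG\to GE$ is invertible. The last condition is automatic when $G$ is an equivalence.

### Tensor product categorifications

A finite-length abelian category $\mathcal C$ is *lower highest weight* if it is an increasing union of full subcategories $\mathcal C^k$, closed under finite sums and subquotients, such that:

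- $\mathcal C^k$ is a highest weight category whose weights are the bipartitions with $|\lambda|\le k$;
- the simple, standard and costandard objects $L(\lambda),\Delta(\lambda),\nabla(\lambda)$ do not depend on $k$.

The other properties listed in the definition in [E] follow by applying the usual theory of highest weight categories to each $\mathcal C^k$.

Let $t\in\mathbb Z$. A *tensor product categorification* $Pol\otimes Pol_t^\vee$ is a lower highest weight category for the order (1), with a type A action whose eigenvalues are integers, and with exact sequences
$$\begin{gathered}
0\to\Delta(\lambda+\bullet_a)\to F_a\Delta(\lambda)\to\Delta(\lambda-\circ_{\bar a})\to0,\\
0\to\Delta(\lambda+\circ_{\bar a})\to E_a\Delta(\lambda)\to\Delta(\lambda-\bullet_a)\to0,\\
\text{and the same for }\nabla\text{ with the arrows reversed.}
\end{gathered}\tag{S}$$

### Statement

Let $\mathcal D_t=\underline{\mathrm{Rep}}(GL_t)$, with generator $V$. Let $\mathcal V_t$ be its abelian envelope [EHS], so that $\mathcal V_t=\mathcal D_t$ for $t\notin\mathbb Z$. The type A action on $\mathcal V_t$ has $F=V\otimes-$ and $E=V^*\otimes-$. Here $\tau$ and $\sigma$ are symmetries, and $x$ is given by the action of $\mathfrak{gl}(V)$. Write $T(\lambda)$ for the indecomposable objects of $\mathcal D_t$.

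**Theorem** ([E, Theorems 1 and 2]).

**(a)** Let $t\notin\mathbb Z$. The families $(E_a,F_a)_{a\in\mathbb Z}$ and $(E_{a-t},F_{a-t})_{a\in\mathbb Z}$ define an action of $\mathfrak{sl}_{\mathbb Z}\times\mathfrak{sl}_{\mathbb Z}$ on $\mathbb C\otimes Gr(\mathcal D_t)$. The map $[T(\lambda)]\mapsto v_{\lambda^\bullet}\otimes v_{\lambda^\circ}$ is an isomorphism onto $\mathfrak F\boxtimes\mathfrak F^\vee$.

**(b)** Let $t\in\mathbb Z$. The functors $E_a,F_a$ define an action of $\mathfrak{sl}_{\mathbb Z}$ on $\mathbb C\otimes Gr(\mathcal V_t)$. The map $[\Delta(\lambda)]\mapsto v_{\lambda^\bullet}\otimes v_{\lambda^\circ}$ is an isomorphism onto $\mathfrak F\otimes\mathfrak F_t^\vee$.

**(c)** For $t\in\mathbb Z$, the category $\mathcal V_t$ is a tensor product categorification $Pol\otimes Pol_t^\vee$.

**(d)** Every tensor product categorification $Pol\otimes Pol_t^\vee$ in which $\sigma$ is invertible is strongly equivariantly equivalent to $\mathcal V_t$.

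### Earlier proofs and what is new

The categorification was suggested by Losev, and the theorem was proved by Entova-Aizenbud [E]. Hers is the only proof of all four parts that I know.

Reynolds [R] and Brundan [B] obtained the analogous categorification by modules over the oriented Brauer category, using its triangular decomposition. The category $\mathcal V_t$ is the Ringel dual of that module category [BS, §6.6]. This offers a second route to existence, at the cost of that module theory, semi-infinite Ringel duality and the identification of the dual. The uniqueness theorem of Losev and Webster [LW] concerns products of highest weight modules and does not cover (d).

What is new here is the proof. It makes the following replacements.

| Part | Method in [E] | Method here |
|---|---|---|
| (a) | Lifting idempotents to a formal parameter, and interpolation from $GL_d$ | One computation for all $t$ (§3) |
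| (b) | Passage to $\mathfrak{gl}(m\vert n)$, translation of Kac modules, and a filtration quoted from [EHS] | The same computation, which also proves the filtration |
| (c) | Weight diagrams and the cap formula for Kazhdan–Lusztig multiplicities | A short induction (§4) |
| (d) | The universal property of $\mathcal V_t$, splitting of epimorphisms, an ind-adjoint and tilting resolutions | A rectangle and the Yoneda embedding (§5) |

Lemma 6 follows [E] in using the presentation of the oriented Brauer category and a dimension count, but it obtains faithfulness directly from the symmetric group. The Jucys–Murphy calculation in §3 is of the kind used in [R, B]. Lemma 5 adapts the classical device of producing projectives by translation from a semisimple block.

## 2. Background

We use the following facts. All are also used in [E], and none concerns the translation functors on $\mathcal V_t$.

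A *word* is a tensor product of copies of $V$ and $V^*$. For a pair $p$ consisting of a $V$-factor and a $V^*$-factor of a word $X$, let $X_p$ be the word with these factors deleted. Let $c_p:X\to X_p$ be the contraction and $u_p:X_p\to X$ the coevaluation.

The *traceless part* of $X$ is $K(X)=\bigcap_p\ker c_p$. Put $K^{r,s}=K(V^{\otimes r}\otimes V^{*\otimes s})$. Let $R_\nu$ be the irreducible symmetric group representation labelled by $\nu$. For $|\lambda^\bullet|=r$ and $|\lambda^\circ|=s$, define an object of $\mathcal V_t$ by
$$\Delta(\lambda)=\operatorname{Hom}_{S_r\times S_s}(R_{\lambda^\bullet}\boxtimes R_{\lambda^\circ},K^{r,s}).$$
This is the traceless part of $S^{\lambda^\bullet}V\otimes S^{\lambda^\circ}V^*$, denoted $\mathbf V(\lambda)$ in [E]. Define $\nabla(\lambda)$ dually, using the quotient by the images of all the $u_p$.

**(B1)** The category $\mathcal V_t$ is a finite-length abelian rigid symmetric monoidal category. The morphisms between two words have a basis of oriented Brauer diagrams, and a closed loop equals $t$. Every object is both a subobject and a quotient of a finite sum of words [EHS, §8].

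**(B2)** For $t\in\mathbb Z$, the category $\mathcal V_t$ is lower highest weight for some order. Its standard objects are the $\Delta(\lambda)$, and its costandard objects are their contragredient duals $\nabla(\lambda)$ [EHS, §8.5]. We use no information about the order or the decomposition numbers.

**(B3)** For $t\notin\mathbb Z$, the category $\mathcal D_t$ is semisimple with simple objects $T(\lambda)$. The object $T(\lambda)$ is what remains of $S^{\lambda^\bullet}V\otimes S^{\lambda^\circ}V^*$ after discarding the summands that occur in shorter words [D, §10; CW, §4]. Every diagram from a word to a shorter word factors through a contraction, so $T(\lambda)=\Delta(\lambda)$.

**(B4)** Let $\mathcal{OB}$ be the category of words and oriented Brauer diagrams, with the loop left as an indeterminate. As a linear monoidal category it is generated by $V,V^*$ and $\eta,\varepsilon,\tau$, subject only to the adjunction identities, $\tau^2=1$, the braid relation and the invertibility of $\sigma$ [BCNR, Theorem 1.1].

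We also use the branching rule for symmetric groups [OV]. The restriction of $R_\nu$ to $S_{n-1}$ is $\bigoplus R_{\nu-\square}$, and the Jucys–Murphy element $J_n=\sum_{i<n}(i\;n)$ acts on each summand by the content of the removed box. Finally, we use textbook facts about highest weight categories with finitely many weights; see, for example, [BS].

## 3. Translating traceless tensors

In this section $t$ is arbitrary. Label the $V$-factors of a word $W$ by $1,\dots,r$ and its $V^*$-factors by $1',\dots,s'$. Label the new factor of $V\otimes W$ by $0$. The definition of $x$ then reads
$$x_W=\sum_{i=1}^r(0\;i)-\sum_{j=1}^s u_{0j'}c_{0j'} . \tag{3}$$

**Lemma 1.** For every word $X$, the image of $d=(c_p)_p:X\to\bigoplus_pX_p$ contains $\bigoplus_pK(X_p)$.

*Proof.* The cokernel of $d$ embeds in a sum of words. So it suffices to show that maps $h_p:X_p\to W$ to a word, satisfying $\sum_ph_pc_p=0$, vanish on $K(X_p)$.

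Call a strand joining two source points a *cap*. Suppose a diagram $D$ without caps occurs in $h_p$. Then the only cap of $Dc_p$ is $p$. Every diagram in $h_qc_q$ has the cap $q$, so $Dc_p$ cannot cancel in the sum, a contradiction. Thus every diagram in $h_p$ has a cap, and so kills $K(X_p)$. ∎

**Proposition 2.** The sequences (S) hold in $\mathcal V_t$ for all $a,t\in\mathbb C$.

*Proof.* Put $r=|\lambda^\bullet|$, $s=|\lambda^\circ|$ and $X=V\otimes V^{\otimes r}\otimes V^{*\otimes s}$. The contractions not involving $0$ have common kernel $V\otimes K^{r,s}$. Since disjoint contractions commute, this is also the preimage under $d$ of $\bigoplus_jK(X_{0j'})$. Lemma 1 therefore gives an exact sequence
$$0\to K^{r+1,s}\to V\otimes K^{r,s}\xrightarrow{(c_{0j'})_j}\bigoplus_{j=1}^sK^{r,s-1}\to0 .$$

It is $S_r\times S_s$-equivariant. The last term is induced from $S_r\times S_{s-1}$, or is zero if $s=0$. Apply $\operatorname{Hom}_{S_r\times S_s}(R_{\lambda^\bullet}\boxtimes R_{\lambda^\circ},-)$. The branching rule and Frobenius reciprocity give
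$$0\to\bigoplus_a\Delta(\lambda+\bullet_a)\to F\Delta(\lambda)\to\bigoplus_b\Delta(\lambda-\circ_b)\to0, \tag{4}$$
where the surjection is induced by $c=c_{0s'}$.

On $K^{r+1,s}$ all contractions vanish, so (3) reduces to the Jucys–Murphy element $\sum_i(0\;i)$. Hence $x$ acts on $\Delta(\lambda+\bullet_a)$ by $a$.

On $V\otimes K^{r,s}$ we have
$$c\circ(0\;i)=0,\qquad c\,u_{0s'}c_{0s'}=t\,c,\qquad c\,u_{0j'}c_{0j'}=c\circ(j'\;s')\quad(j<s).$$
The first identity holds because $c\circ(0\;i)$ factors through $c_{is'}$. The other two are equalities of diagrams. Thus $c\,x=c\circ(-t-J_s)$, and $x$ acts on $\Delta(\lambda-\circ_b)$ by $-t-b$. The generalized $a$-eigenspace of (4) is therefore the first sequence of (S).

Next consider $V\otimes V^*\otimes W$, and call its first two factors $0$ and $0'$. We have equalities of diagrams
$$u_{00'}c_{00'}\eta=t\eta,\qquad(0\;i)\eta=u_{i0'}c_{i0'}\eta,\qquad u_{0j'}c_{0j'}\eta=(0'\;j')\eta .$$
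They give $y=-t-x^*$, where $x^*$ is defined by (3) with $V$ and $V^*$ interchanged. So $E_a$ is the generalized $\bar a$-eigenspace of $x^*$. Interchanging $V$ and $V^*$ in the first sequence now gives the second.

Finally, the argument used only (B1) and the formulas for $x$ and $x^*$. These are unchanged in the opposite category, where contractions and coevaluations trade places. This gives the sequences for $\nabla$. ∎

**Proof of (a) and (b).** By (B2) and (B3), the classes $[\Delta(\lambda)]$ form a basis of the Grothendieck group. By Proposition 2,
$$[F_a\Delta(\lambda)]=[\Delta(\lambda+\bullet_a)]+[\Delta(\lambda-\circ_{\bar a})],$$
$$[E_a\Delta(\lambda)]=[\Delta(\lambda-\bullet_a)]+[\Delta(\lambda+\circ_{\bar a})].$$
In particular $F_a=E_a=0$ unless $a\in\mathbb Z\cup(\mathbb Z-t)$.

For $t\in\mathbb Z$, these are the formulas for $f_a$ and $e_a$ on $\mathfrak F\otimes\mathfrak F_t^\vee$. For $t\notin\mathbb Z$, the two cosets are disjoint. The functors indexed by $\mathbb Z$ then act on $\lambda^\bullet$ as on $\mathfrak F$, and those indexed by $\mathbb Z-t$ act on $\lambda^\circ$ as on $\mathfrak F^\vee$. ∎

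## 4. The order

From now on $t\in\mathbb Z$. In a lower highest weight category put $U=L(\varnothing,\varnothing)$. This object is both standard and costandard, because $\mathcal C^0$ has only one weight.

**Lemma 3.** Let $\mathcal C$ be lower highest weight for any order, with a type A action satisfying (S). For each $\lambda$ there is a direct summand $Q_\lambda$ of $F^{|\lambda^\bullet|}E^{|\lambda^\circ|}U$ with maps
$$\Delta(\lambda)\hookrightarrow Q_\lambda\twoheadrightarrow\nabla(\lambda).$$
The cokernel of the first is filtered by objects $\Delta(\mu)$, and the kernel of the second by objects $\nabla(\mu)$, with $\mu<\lambda$ in the order (1).

*Proof.* Let $a_1,\dots,a_r$ and $b_1,\dots,b_s$ be the content sequences of standard tableaux of shapes $\lambda^\bullet$ and $\lambda^\circ$. Put
$$Q_\lambda=F_{a_r}\cdots F_{a_1}E_{\bar b_s}\cdots E_{\bar b_1}U .$$
By (S), the $E$'s turn $U$ into $\Delta(\varnothing,\lambda^\circ)$. Each $F_{a_i}$ then either adds $\bullet_{a_i}$ or removes $\circ_{\bar a_i}$, and the two moves have the same effect on $w$.

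Always adding gives the subobject $\Delta(\lambda)$. Any other sequence of moves gives a label $\mu\ne\lambda$ with $w_\mu=w_\lambda$ and $m_{\mu^\bullet}\le m_{\lambda^\bullet}$. The argument for $\nabla$ is the same. ∎

**Lemma 4.** In $\mathcal V_t$, every composition factor $L(\mu)$ of $\Delta(\lambda)$ or $\nabla(\lambda)$ has $\mu\le\lambda$ in the order (1).

*Proof.* Induct on $|\lambda|$. Let $g$ be the composite $\Delta(\lambda)\to Q_\lambda\to\nabla(\lambda)$. Its kernel embeds in $\ker(Q_\lambda\to\nabla(\lambda))$, and its cokernel is a quotient of $Q_\lambda/\Delta(\lambda)$. By Lemma 3 and induction, both have only composition factors with $\mu<\lambda$. The image of $g$, like that of any map $\Delta(\lambda)\to\nabla(\lambda)$, is $0$ or $L(\lambda)$. ∎

**Proof of (c).** In $\mathcal V_t^k$, BGG reciprocity gives $(P(\lambda):\Delta(\mu))=[\nabla(\mu):L(\lambda)]$, where $P(\lambda)$ is the projective cover of $L(\lambda)$. By Lemma 4 this vanishes unless $\mu\ge\lambda$. The dual statement holds for injectives. Together with Lemma 4, this says that $\mathcal V_t^k$ is highest weight for the order (1), with the same standard and costandard objects. The sequences (S) and the integrality of the eigenvalues were proved in §3. ∎

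## 5. Uniqueness

Let $\mathcal C$ be a tensor product categorification. A *word in $\mathcal C$* is an object obtained from $U$ by applying a sequence of $E$'s and $F$'s.

**Lemma 5.** Every object of $\mathcal C$ is both a quotient and a subobject of a finite sum of words.

*Proof.* Fix $k$. Let $\mathcal S\supset\mathcal C^k$ be the Serre subcategory generated by the $L(\nu)$ with $|\nu^\bullet|\le k$. By (1) it contains the corresponding $\Delta(\nu)$, so by (S) it is stable under $E$.

Choose $N>k+|t|$, and let $\kappa$ be the rectangle with $N$ rows and $2N$ columns. For $|\lambda|\le k$, put $\xi=(\lambda^\bullet,\kappa)$.

*Claim: if $|\nu^\bullet|\le k$ and $w_\nu=w_\xi$, then $\nu=\xi$.*

If $|b|\ge N$, then $|\bar b|>k$, so neither $\nu^\bullet$ nor $\lambda^\bullet$ has a box of content $\bar b$. Hence $m_{\nu^\circ}(b)=m_\kappa(b)$. The corner of $\kappa$ has content $N$, and its two addable boxes have contents $2N$ and $-N$. So $\nu^\circ$ contains the corner and neither addable box. Therefore $\nu^\circ=\kappa$, and then $\nu^\bullet=\lambda^\bullet$. This proves the claim.

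The claim has two consequences.

- The weight $\xi$ is minimal. Hence $L(\xi)=\Delta(\xi)=Q_\xi$ is a summand of a word.
- The object $L(\xi)$ is projective and injective in $\mathcal S$. Indeed, a nonsplit extension between simple objects requires distinct comparable weights.

Put $n=|\kappa|-|\lambda^\circ|$ and $P_\lambda=F^nL(\xi)$. By biadjointness,
$$\operatorname{Hom}(P_\lambda,M)\cong\operatorname{Hom}(L(\xi),E^nM),\qquad \operatorname{Hom}(M,P_\lambda)\cong\operatorname{Hom}(E^nM,L(\xi)).$$
Both are exact in $M\in\mathcal S$, and both have dimension $[E^nM:L(\xi)]$. Since $\lambda^\circ\subset\kappa$, the sequences (S) give a surjection $P_\lambda\to\Delta(\lambda)$. So this dimension is nonzero for $M=L(\lambda)$.

Let $P=\bigoplus_{|\lambda|\le k}P_\lambda$, a summand of a sum of words. The functors $\operatorname{Hom}(P,-)$ and $\operatorname{Hom}(-,P)$ are exact on $\mathcal C^k$ and kill no nonzero object of it. For $M\in\mathcal C^k$, let $C$ be the cokernel of the evaluation map $\operatorname{Hom}(P,M)\otimes P\to M$. The map $\operatorname{Hom}(P,M)\to\operatorname{Hom}(P,C)$ is both zero and surjective, so $C=0$. Dually, $M$ embeds in a finite sum of copies of $P$. ∎

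Now assume that $\sigma$ is invertible. Let $\mathcal W\subset\mathcal D_t$ be the full subcategory of finite sums of words.

**Lemma 6.** There is a fully faithful functor $\Phi:\mathcal W\to\mathcal C$ with $\Phi(\mathbf 1)=U$ that commutes with $E,F,\eta,\varepsilon,\tau$ and $x$.

*Proof.* By (B4) there is a monoidal functor $\Psi:\mathcal{OB}\to\operatorname{End}(\mathcal C)$ with $V\mapsto F$ and $V^*\mapsto E$. Put $\Phi(W)=\Psi(W)U$.

*The loop and $x$.* Apply the operation $\alpha\mapsto\varepsilon FE\circ E\alpha E\circ EF\eta$ to (2). The result is $\sigma\circ Ex-xE\circ\sigma=\eta\circ\varepsilon$. Thus, in both $\mathcal C$ and $\mathcal V_t$,
$$xF=\tau\circ Fx\circ\tau+\tau,\qquad xE=(\sigma\circ Ex-\eta\circ\varepsilon)\circ\sigma^{-1}. \tag{5}$$

By (S), the objects $FU=F_0U$ and $EU=E_{-t}U$ are standard, so their endomorphisms are scalars. Hence $x_U=0$ and $y_U=-t$. The loop $\varepsilon\sigma^{-1}\eta$ acts on $U$ by a scalar $\delta$, and (5) gives
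$$-\delta\,\eta_U=x_{EU}\circ\eta_U=F(y_U)\circ\eta_U=-t\,\eta_U .$$
Since $EU\ne0$, we have $\eta_U\neq0$, so $\delta=t$. Therefore $\Phi$ defines a functor on $\mathcal W$. It commutes with $x$ by (5) and induction on the length of a word, starting from $x_{\mathbf 1}=0$ and $x_U=0$.

*Full faithfulness.* The monoidal functor $\Psi$ takes dual pairs to adjoint pairs. By permuting factors and applying adjunctions, it therefore suffices to treat
$$\operatorname{Hom}(V^{\otimes r},V^{\otimes s})\to\operatorname{Hom}(F^rU,F^sU). \tag{6}$$

By (S), $F^rU$ has a standard and a costandard filtration. In each, the labels are the $(\nu,\varnothing)$ with $\nu\vdash r$, with multiplicity $\dim R_\nu$. So the target of (6) has dimension $\delta_{rs}\sum_{\nu\vdash r}(\dim R_\nu)^2=\delta_{rs}\,r!$, as does the source.

It remains to see that $\mathbb CS_r$ acts faithfully on $F^rU$. Number the factors from the right. By (3), $J_i$ acts as $x$ on the $i$th copy of $F$. For the content sequence $(a_i)$ of a standard tableau of shape $\nu$, the joint generalized eigenspace of the $J_i$ is thus
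$$F_{a_r}\cdots F_{a_1}U=\Delta(\nu,\varnothing)\ne0 .$$
Contents determine the shape, so every $R_\nu$ occurs in $F^rU$. Hence the action is faithful. ∎

**Proof of (d).** Regard $\mathcal W$ as a full subcategory of $\mathcal C$ by Lemma 6. Consider the restricted Yoneda functor
$$Y:\mathcal C\to\operatorname{Fun}(\mathcal W^{op},\mathrm{Vec}),\qquad Y(M)=\operatorname{Hom}(-,M).$$

*The functor $Y$ is fully faithful.* It is faithful by Lemma 5. Let $\theta:Y(M)\to Y(M')$ be a natural transformation, and let $p:W\to M$ be an epimorphism with $W\in\mathcal W$. By Lemma 5, $\ker p$ is the image of a morphism $q$ of $\mathcal W$. Then $\theta(p)q=\theta(pq)=0$, so $\theta(p)=f_p\,p$ for a unique $f_p:M\to M'$.

Given any $g:W'\to M$ with $W'\in\mathcal W$, apply this to the epimorphism $(p,g):W\oplus W'\to M$. Restriction to $W$ gives $f_{(p,g)}=f_p$, and restriction to $W'$ gives $\theta(g)=f_p\,g$. Thus $\theta=Y(f_p)$.

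*Its essential image does not depend on $\mathcal C$.* By Lemma 5, applied twice, the objects of $\mathcal C$ are exactly the kernels of morphisms of $\mathcal W$. Since $Y$ is left exact, its essential image is the full subcategory $\mathcal K$ of kernels of morphisms between representable functors.

*The induced action on $\mathcal K$ does not depend on $\mathcal C$.* Adjunction gives a natural isomorphism
$$Y(FM)(W)\cong Y(M)(V^*\otimes W).$$
Under this isomorphism and its iterate, $x$ and $\tau$ become precomposition with their mates on $V^*\otimes W$ and $V^*\otimes V^*\otimes W$. By Lemma 6, these mates are computed in $\mathcal W$.

By (c), all of this also applies to $\mathcal V_t$. The composite equivalence $\mathcal C\simeq\mathcal K\simeq\mathcal V_t$ therefore commutes with $F$, compatibly with $x$ and $\tau$. So it is strongly equivariant. ∎

## 6. A remark on the multiplicity formula in [E]

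The paper [E] also states a separate result, its Theorem 3, which asserts $(T(\lambda):\Delta(\mu))=[\Delta(\lambda):L(\mu)]$. We neither use nor reprove it. As stated, it conflicts with the cap formula [EHS, Lemma 8.3.2] quoted in its proof.

Take $t=0$, $\lambda=((2,1),(2,1))$ and $\mu=(\varnothing,\varnothing)$. The object $T(\lambda)$ is a summand of the tilting object $Q_\lambda=F_{-1}F_1F_0\Delta(\varnothing,(2,1))$. The partition $(2,1)$ has no removable box of content $0$, so every standard factor of $Q_\lambda$ has a nonempty first component. The left side is therefore $0$. The cap formula gives $1$ for the right side, by moving the cross at $-2$ along its cap to $1$.
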